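\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CQ}{C_\infty(Q)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\par\smallskip}

\title{\bf Uniform completeness and separating maps between vector lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if two uniformly complete vector lattices are joined by an additive biseparating map, then corresponding principal bands are isomorphic. The lattices themselves are isomorphic when they have weak units, and under several other hypotheses. Some hypothesis is needed: we construct two non-isomorphic Dedekind $\sigma$-complete vector lattices joined by a linear biseparating map. This answers Problem~B of Abramovich and Kitover for uniformly complete lattices. We also show that, if $K$ is a metrizable, connected or locally connected compact space, then every separating linear bijection from $C(K)$ onto an arbitrary vector lattice is a lattice isomorphism up to a change of sign.
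\end{abstract}

\section{Introduction}

For a completely regular space $X$, let $C(X)$ and $C^*(X)$ be the vector lattices of all continuous, and of all bounded continuous, real functions on $X$. An additive map between spaces of functions is separating when it preserves disjointness of cozero sets, and biseparating when it is a bijection which does so in both directions.

Disjointness looks like a small part of the structure of $C(X)$, and yet it determines the rest. Araujo, Beckenstein and Narici \cite{ABN} showed that a biseparating map between $C(X)$ and $C(Y)$ makes the realcompactifications of $X$ and $Y$ homeomorphic, so that $C(X)$ and $C(Y)$ are isomorphic. Araujo \cite{Ar} carried this over to modules of vector-valued functions. His argument has two steps. The first is very general, and identifies some compactifications of $X$ and $Y$. The second has to control the behaviour of functions at infinity, and depends on the spaces at hand: they must be modules over normal local rings, or spaces of bounded functions with infinite-dimensional values.

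Is there a general principle behind theorems of this kind? For scalar functions the natural setting is that of vector lattices, where the question was raised by Abramovich and Kitover \cite{AK2}. Their Problem~A asks when a separating linear bijection $T:E\to F$ is biseparating. Their Problem~B asks whether $E$ and $F$ must be isomorphic when $T$ is biseparating. Both answers are positive if $E$ is uniformly complete and $F$ is normed, by the theorem of Huijsmans, de Pagter and Koldunov \cite{HP,K}, which extends that of Jarosz \cite{J} for compact spaces. Both are negative in general \cite{AK1,AK2}; see also \cite{KK}. Finally, Problem~B has a positive answer for Dedekind complete lattices \cite[Section 14]{AK2}.

Thus Problem~B has been answered positively for spaces $C(X)$, for Banach lattices and for Dedekind complete lattices, by three different arguments. All these lattices are uniformly complete. What happens if this is the only assumption? Then $T$ need not be order bounded, and there may be no norm and no nontrivial band projection to work with.

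We show that the answer is always positive locally. Each principal band of $E$ is isomorphic to its image, so $E$ and $F$ are isomorphic as soon as $E$ has a weak unit. Without a weak unit the local isomorphisms have to be glued together. We locate the part of $E$ on which they can disagree, and we glue them whenever $E$ is generated, in a suitable sense, by $\aleph_1$ elements. With $\aleph_2$ generators this can be impossible, and Problem~B has a negative answer even for Dedekind $\sigma$-complete lattices. As in \cite{Ar}, the positive results need only additivity.

We then turn to Problem~A and remove every assumption on the range. For most compact spaces $K$, including all metrizable and all connected ones, a separating linear bijection from $C(K)$ onto any vector lattice is a lattice isomorphism up to sign. Among separable compact spaces we determine exactly those for which this holds. To our knowledge the result is new even for $C[0,1]$.

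Some of our tools come from earlier work. That an order unbounded band preserving operator forces some band to be laterally complete in a suitable sense goes back to de Pagter \cite{P} and McPolin and Wickstead \cite{MW}; for Dedekind complete lattices see \cite[Theorem 14.8]{AK2}. Proposition~\ref{singular} is a localized form of this fact. The local Hamel bases in our examples come from \cite{AVK,MW}, and the use of band preserving projections against Problem~A from \cite{AK1,AK2}. Support points are used as in \cite{Ar}. The papers \cite{AK4,AK5} contain many further results under additional hypotheses, such as the countable sup property or a supply of components, and we do not claim that every special case of our theorems is new.

\section{Definitions and notation}

Vector lattices are real and Archimedean, and an isomorphism is a linear lattice isomorphism. Our general references are \cite{LZ,Z} and \cite{GJ}. We write $x\perp y$ if $|x|\wedge|y|=0$. The band generated by $x$ is $\{x\}^{dd}$, and $x$ is a {\em weak unit} if this band is the whole lattice. A vector lattice $E$ is {\em uniformly complete} if, for each $g\in E^+$, every $g$-uniformly Cauchy sequence converges $g$-uniformly. This property passes to ideals.

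\begin{definition}
A map $T:E\to F$ between vector lattices is {\em separating} if it is additive and $x\perp y$ implies $Tx\perp Ty$. It is {\em biseparating} if, in addition, it is bijective and $T^{-1}$ is separating.
\end{definition}

Linear biseparating maps are the d-isomorphisms of \cite{AK2}. We assume linearity only where we say so. Additive maps commute with rational scalars, and this will be enough.

By the Maeda--Ogasawara theorem \cite[Section 50]{LZ}, $E$ can be regarded as an order dense vector sublattice of $\CQ$. Here $Q$ is the Stone space of the Boolean algebra of bands of $E$, and $\CQ$ is the algebra of continuous functions $Q\to[-\infty,\infty]$ which are finite on a dense set. The {\em support} $[f]$ of $f\in\CQ$ is the closure of $\{f\ne0\}$. It is clopen, and $[x]$ is the clopen set which corresponds to the band $\{x\}^{dd}$. For clopen sets, $\one_A$ is the characteristic function of $A$, and $\bigvee A_n$ is the closure of $\bigcup A_n$.

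A continuous real function on a dense open subset of $Q$ extends uniquely to an element of $\CQ$. So we may divide by $f$ on $[f]$, and it is enough to check identities and inequalities on a dense set. We often do so by using the following fact: if an open set is covered by a locally finite family of relatively closed sets, then their interiors have dense union in it.

Suppose that $E$ is uniformly complete. Then
\begin{equation}\label{uc}
f\in\CQ,\quad g,x_n\in E,\quad |f-x_n|\le g/n\ \text{ for all } n\quad\Longrightarrow\quad f\in E .
\end{equation}
If moreover $\one\in E$, then by the lattice form of the Stone--Weierstrass theorem every continuous function of finitely many bounded elements of $E$ belongs to $E$.

\begin{definition}
A clopen set $W\subset Q$ is {\em full} for $E$ if $\one_WE\subset E$ and $\one_WE$ contains the supremum of each of its sequences which is bounded above in $\CQ$. We denote by $E_\sigma$ the set of all $x\in E$ such that $[x]$ is full.
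\end{definition}

For $y\ge0$ we have $\one_{[x]}y=\sup_k\,(y\wedge k|x|)$. Hence $x\in E_\sigma$ exactly when the band $\{x\}^{dd}$ is closed under countable suprema in $\CQ$, and this holds whenever $[x]$ lies in a full set. The union of two full sets is full, so $E_\sigma$ is an ideal.

Our global result concerns the following three situations.

\begin{itemize}
\item {\bf Situation 1.} There is $w\in\CQ$ with $w\ge0$ and $[w]=Q$ such that $x\wedge w\in E$ for all $x\in E^+$.
\item {\bf Situation 2.} $E$ has the countable sup property, that is, every order bounded family of pairwise disjoint nonzero elements is countable.
\item {\bf Situation 3.} There is a set $G\subset E$ of cardinality at most $\aleph_1$ such that each element of $E$ lies in the band generated by countably many members of $G$.
\end{itemize}

\noindent{\bf Examples.}
1. Every vector lattice with a weak unit is in Situation 1. Among the uniformly complete ones are all rings between $C^*(X)$ and $C(X)$, and the lattices of Baire or measurable functions.

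2. A Dedekind complete vector lattice is an ideal of $\CQ$, so it is in Situation 1.

3. Let $X$ be locally compact. The lattice $C_c(X)$ of continuous functions with compact support and the lattice $C_0(X)$ are in Situation 1, with the constant function $1$ as $w$.

\medskip

Recall finally that a space is {\em basically disconnected} if the closure of every cozero set is open.

\section{Main results}

We begin with the local result, which needs no hypothesis besides uniform completeness.

\begin{theorem}\label{local}
Let $T:E\to F$ be a biseparating map between uniformly complete vector lattices. For every $e\in E$ there is an isomorphism of $\{e\}^{dd}$ onto $\{Te\}^{dd}$ which takes $|e|$ to $|Te|$. In particular, if $E$ has a weak unit, then $E$ and $F$ are isomorphic.
\end{theorem}

\begin{corollary}\label{falg}
Two uniformly complete unital $f$-algebras joined by a biseparating map are isomorphic as $f$-algebras.
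\end{corollary}

For $C(X)$ and $C(Y)$ this is the theorem of \cite{ABN}. The corollary also covers all intermediate rings, which need not be local in the sense of \cite{Ar}.

The next theorem says that any global obstruction lies in $E_\sigma$.

\begin{theorem}\label{quot}
Let $T:E\to F$ be a biseparating map between uniformly complete vector lattices. Then $E/E_\sigma$ and $F/F_\sigma$ are isomorphic. If $E_\sigma=\{0\}$, then $T$ is linear and order bounded.
\end{theorem}

The following two theorems give the answer to Problem~B.

\begin{theorem}\label{global}
Let $T:E\to F$ be a biseparating map between uniformly complete vector lattices. If $E$ is in Situation 1, 2 or 3, then $E$ and $F$ are isomorphic.
\end{theorem}

\begin{theorem}\label{counter}
There exist non-isomorphic Dedekind $\sigma$-complete vector lattices $E$ and $F$ and a linear biseparating map $T:E\to F$. Both lattices satisfy the condition of Situation 3 with $\aleph_2$ in place of $\aleph_1$.
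\end{theorem}

Dedekind $\sigma$-complete lattices are uniformly complete, so the cardinal in Situation 3 is sharp. No additional set-theoretic axiom is used.

In our last theorem nothing is assumed about the range or about $T^{-1}$.

\begin{theorem}\label{range}
Let $X$ be a locally compact Hausdorff space, and let $E$ be a vector sublattice of $C(X)$ containing $C_c(X)$. Let $T$ be a separating bijection from $E$ onto a vector lattice $F$. Assume one of the following:
\begin{itemize}
\item[(a)] no nonempty compact open subset of $X$ is basically disconnected;
\item[(b)] $T$ is linear, and every nonempty compact open basically disconnected subset of $X$ has an isolated point.
\end{itemize}
Then there is a continuous function $s:X\to\{-1,1\}$ such that $sE=E$ and $f\mapsto T(sf)$ is an isomorphism of $E$ onto $F$. In particular, $T$ is linear, order bounded and biseparating.
\end{theorem}

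\begin{corollary}\label{cstar}
Let $X$ be a completely regular space which is first countable, connected or locally connected. Every separating linear bijection from $C^*(X)$ onto a vector lattice is an isomorphism up to a continuous change of sign.
\end{corollary}

For separable spaces the topological condition in (b) is also necessary.

\begin{prop}\label{nec}
Let $X$ and $E$ be as in Theorem~\ref{range}, with $X$ separable. If $X$ has a nonempty compact open basically disconnected subset without isolated points, then some separating linear bijection from $E$ onto a vector lattice is not biseparating.
\end{prop}

\section{Proofs I}

In this section and the next, $E$ and $F$ are uniformly complete and $T:E\to F$ is biseparating.

\begin{lemma}\label{rep}
$E$ and $F$ can be represented in the same space $\CQ$ in such a way that $[Tx]=[x]$ for all $x\in E$. Then, for $V\subset Q$ open, $x=x'$ on $V$ if and only if $Tx=Tx'$ on $V$.
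\end{lemma}

\begin{proof}
Bands are the disjoint complements of sets, and $T$ is a bijection which preserves disjointness in both directions. So $B\mapsto T(B)$ is an isomorphism between the Boolean algebras of bands, and it takes $\{x\}^{dd}$ to $\{Tx\}^{dd}$. We use it to identify the Stone spaces. For the last assertion, apply the first to $x-x'$.
\end{proof}

We fix such representations, and refer to the last assertion as {\em locality}. For $e\in E$, let $u_e\in\CQ$ be equal to $Te/e$ on $[e]$ and to $0$ elsewhere. By locality, $u_{|e|}=u_e$.

\begin{prop}\label{mult}
For every $e\in E$ we have $u_e\{e\}^{dd}=|u_e|\{e\}^{dd}=\{Te\}^{dd}$.
\end{prop}

\begin{proof}
We may take $e\ge0$. Replace $Q$ by $[e]$, $E$ by $e^{-1}\{e\}^{dd}$ and $F$ by $|Te|^{-1}\{Te\}^{dd}$, and modify $T$ accordingly. After this {\em normalization},
\[
\one\in E\cap F,\qquad T\one=s,\qquad |s|=\one ,
\]
and we must prove that $sE=E=F$. By locality $T^{-1}\one=s$, so the roles of $E$ and $F$ are symmetric. Also $x=|sx|$ for $x\ge0$. It is therefore enough to prove that $sE\subset F$.

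\claim{1}{If $x\in E$ is bounded, then $sx\in F$.}

We may assume that $0\le x\le\one$. Fix $n$, and for $0\le k<n$ put
\[
x_k:=(nx-k\one)^+\wedge\one,\qquad y_k:=(Tx_k\wedge\one)\vee(-\one)\in F .
\]
Then $\sum x_k=nx$. On the open set $\{nx<k\}$ we have $x_k=0$, and on the open set $\{nx>k+1\}$ we have $x_k=1$. By locality, $y_k=sx_k$ on both. So at each point $y_k\ne sx_k$ for at most two indices $k$, and $|sx-\frac1n\sum y_k|\le4/n$. Now apply \eqref{uc}.

\claim{2}{For each $x\in E^+$ there is $g\in F$ with $x\,|Tx-sx|\le g$.}

Define $\psi(t):=\dist((k+1)t,\Z)$ for $k\le t\le k+1$, $k=0,1,\dots$. This function is continuous and $0\le\psi\le1/2$. Put $z:=\psi(x)$. Since $\psi(x\wedge n\one)\in E$ and $|z-\psi(x\wedge n\one)|\le x/n$, we have $z\in E$.

The half-line is a locally finite union of closed intervals $I$ on which $\psi(t)=at+b$, with $a,b$ rational and $|a|\ge t$ throughout $I$. On the interior of $\{x\in I\}$, locality gives $Tz=aTx+bs$, that is,
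\[
Tz-sz=a\,(Tx-sx).
\]
These interiors have dense union, so $g:=|Tz|+\one$ is as required.

\medskip

Now let $x\in E^+$, and take $g$ as in Claim 2. By Claim 1,
\[
y_n:=s\,(x\wedge n\one)+T\big((x-n\one)^+\big)\in F .
\]
On the interior of $\{x\le n\}$ we have $y_n=sx$. On $\{x>n\}$ we have $y_n-sx=Tx-sx$. Hence $|y_n-sx|\le g/n$, and $sx\in F$ by \eqref{uc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Multiplication by $|u_e|$ is the required isomorphism. If $e$ is a weak unit, then $[Te]=[e]=Q$, and the two bands are $E$ and $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{falg}]
Rescale the two representations so that both units become $\one$. Then $E$ and $F$ are subalgebras of $\CQ$, since the product of an Archimedean $f$-algebra is determined by its unit \cite[Chapter 20]{Z}. With $v:=|u_{\one}|$ we have $vE=F$. Hence $v\in F$ and $v^{-1}\in E$. Then $v^{-2}\in E$, and so $v^{-1}\in F$. Thus $v$ is invertible in $F$, and $E=v^{-1}F=F$.
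\end{proof}

\section{Proofs II}

We now compare the functions $u_e$ for different $e$.

\begin{prop}\label{singular}
Suppose that $\one\in E$. Let $D:E\to E$ be additive, with $D\one=0$ and $[Dx]\subset[x]$ for all $x$. If $x_n\in E$ and $0\le x_n\le\one$, then $W:=\bigvee_n[Dx_n]$ is full for $E$.
\end{prop}

\begin{proof}
As in Lemma~\ref{rep}, $x=x'$ on an open set implies $Dx=Dx'$ there. Call a set $A$ {\em small} if $A=[z]$ for some $z\in E$, and there are $n$ and $\varepsilon>0$ with $|Dx_n|\ge\varepsilon$ on $A$.

\claim{1}{If $A$ is small, then $\one_A\in E$.}

Write $x:=x_n$ and $A=[z]$ with $0\le z\le\one$. Let $\theta(a,b):=\dist(a,b\Z)$ for $b>0$, and $\theta(a,0):=0$. This function is continuous on $[0,1]^2$. So $g:=\theta(x,z)$ and $g':=\theta(\one,z)$ belong to $E$, and their supports lie in $A$.

At a point where $z>0$, let $k$ and $l$ be the integer parts of $x/z+1/2$ and $1/z+1/2$. Then $0\le k\le l$ and
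\[
g=\pm(x-kz),\qquad g'=\pm(1-lz).
\]
Thus $\{z>0\}$ has a locally finite cover by relatively closed sets, on each of which these identities hold with fixed signs and fixed $k\le l$. On the interior of such a set,
\[
|Dx|\le|Dx-kDz|+l\,|Dz|=|Dg|+|Dg'| .
\]
So $G:=|Dg|+|Dg'|$ is at least $\varepsilon$ on $A$, and it vanishes outside $A$. Hence $\one_A=\one\wedge(G/\varepsilon)\in E$.

\claim{2}{For $z\in E$, the set $W\cap[z]$ is the supremum of a disjoint sequence of small sets.}

It is the supremum over $n$ and $k$ of the supports of $|z|\wedge(|Dx_n|-\one/k)^+$, which are small. By Claim 1, the difference of two small sets is small, so the sequence can be made disjoint.

\claim{3}{Let $(A_j)$ be a disjoint sequence of small sets, and let $c_j>0$. There is $G\in E^+$ with $[G]\subset\bigvee A_j$ and $G\ge c_j$ on $A_j$ for all $j$.}

Suppose that $|Dx_{n_j}|\ge\varepsilon_j$ on $A_j$, and choose integers $N_j\ge2^jc_j/\varepsilon_j$. The series
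\[
g:=\sum_j2^{-j}\,\one_{A_j}\dist(N_jx_{n_j},\Z)
\]
converges uniformly, so $g\in E$. On $A_j$ we have $|Dg|=2^{-j}N_j|Dx_{n_j}|\ge c_j$. Take $G:=|Dg|$.

\medskip

Claims 2 and 3, with $c_j=1$, show that
\begin{equation}\label{char}
\one_{W\cap[z]}\in E\qquad(z\in E).
\end{equation}
Let $\mathcal B$ be the family of clopen sets $B\subset W$ with $\one_B\in E$. It contains $W$ and is closed under differences. It is closed under countable suprema by \eqref{char}, because $\bigvee B_n$ is the support of $\sum2^{-n}\one_{B_n}$.

Let $M$ be the set of all $f\in\CQ$ such that $[f]\subset W$ and
\[
B_t(f):=W\cap[(f-t\one)^+]\in\mathcal B\qquad(t\in\R).
\]
By \eqref{char}, $\one_WE\subset M$. Since $B_t(\sup f_n)=\bigvee B_t(f_n)$, the set $M$ is closed under those countable suprema which exist in $\CQ$. It remains to show that $M\subset E$.

Take $f\in M$. The sets $B_k(f)\setminus B_{k+1}(f)$, $k\in\Z$, are disjoint members of $\mathcal B$ with supremum $W$, and $f$ is bounded on each of them. Splitting them by Claim 2 and applying Claim 3, we find $G\in E$ with $G\ge f^2$. For each $n$, some finite linear combination $f_n$ of $\one_W$ and the functions $\one_{B_t(f)}$ is uniformly within $1/n$ of $(f\wedge n\one)\vee(-n\one)$. Then $f_n\in E$ and $|f-f_n|\le(\one+G)/n$. Hence $f\in E$ by \eqref{uc}.
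\end{proof}

\begin{corollary}\label{agree}
Given $e\in E$ and a sequence $(e_n)$ in $E$, there is a clopen set $W$, full for both $E$ and $F$, such that $u_{e_n}=u_e$ on $([e]\cap[e_n])\setminus W$ for every $n$.
\end{corollary}

\begin{proof}
We may take $e,e_n\ge0$. Put $x_{n,k}:=(e_n/k)\wedge e$ and
\[
W:=\bigvee_{n,k}\,[Tx_{n,k}-u_ex_{n,k}] .
\]
On $\{e_n<ke\}\setminus W$, locality gives $Te_n=u_ee_n$. As $k$ varies, these sets have dense union in $[e]\setminus W$. This proves the equality.

After the normalization in the proof of Proposition~\ref{mult}, the bands $\{e\}^{dd}$ and $\{Te\}^{dd}$ become the same lattice, and $Dx:=Tx-sx$ maps it into itself. So Proposition~\ref{singular} shows that $W$ is full for both bands. For $x\in E^+$ we then have
\[
\one_Wx=\sup_k\one_W(x\wedge ke)\in\one_W\{e\}^{dd}.
\]
Thus $\one_WE=\one_W\{e\}^{dd}$, and $W$ is full for $E$. The same argument applies to $F$.
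\end{proof}

\begin{proof}[Proof of Theorem~\ref{quot}]
Put $Rx:=|u_x|x=|Tx^+|-|Tx^-|$. The map $R:E\to F$ preserves supports and absolute values. It is onto, since $y\in F$ is the image of $|T^{-1}y^+|-|T^{-1}y^-|$. By Proposition~\ref{mult}, $Rx\in F_\sigma$ if and only if $x\in E_\sigma$.

Given $x,x'\in E$ and $\lambda\in\R$, apply Corollary~\ref{agree} to $e=|x|+|x'|$ and the three elements $x$, $x'$, $x+\lambda x'$. Outside $W$, the map $R$ acts on all three as multiplication by $|u_e|$. Hence $R(x+\lambda x')-Rx-\lambda Rx'\in F_\sigma$. So $R$ induces a linear lattice homomorphism of $E$ onto $F/F_\sigma$ with kernel $E_\sigma$.

If $E_\sigma=\{0\}$, then only the empty set is full. By Corollary~\ref{agree}, any two functions $u_e$ agree on the intersection of their supports. So $T$ is multiplication by a fixed element of $\CQ$, and it is linear and order bounded.
\end{proof}

Let $\mathcal S$ be the smallest family of clopen sets which contains all supports $[x]$, $x\in E$, and is closed under differences and countable suprema. If $W$ is full for $F$, then
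\begin{equation}\label{meas}
\one_A\one_WF\subset\one_WF\qquad(A\in\mathcal S).
\end{equation}
Indeed, the sets $A$ with this property include the supports, and are closed under both operations.

\begin{lemma}\label{glue}
Let $v\in\CQ$. Suppose that for each $x\in E^+$ there are sequences $(e_n)$ in $E$ and $(A_n)$ in $\mathcal S$ such that $A_n\subset[e_n]$, $[x]\subset\bigvee A_n$, and $v=|u_{e_n}|$ on $A_n$. Then multiplication by $v$ is an isomorphism of $E$ onto $F$.
\end{lemma}

\begin{proof}
Clearly $v\ge0$ and $[v]=Q$. Fix $x\in E^+$, and let $W$ be given by Corollary~\ref{agree} for $x$ and $(e_n)$. Outside $W$ we have $vx=|Tx|$, so $(\one-\one_W)vx\in F$. On the other hand,
\[
\one_Wvx=\sup_{n,k}\ \one_{A_n}\one_W\,|u_{e_n}|\,(x\wedge k|e_n|).
\]
Each term belongs to $\one_WF$, by Proposition~\ref{mult} and \eqref{meas}. Since $W$ is full, so does the supremum. Therefore $vE\subset F$.

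The hypothesis also holds for $T^{-1}$ and $v^{-1}$, with $Te_n$ in place of $e_n$. Hence $v^{-1}F\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
In each case we define $v$ on a dense open set and check the hypothesis of Lemma~\ref{glue}.

In Situation 1, for $x\in E^+$ put $v:=|u_{x\wedge w}|$ on $\{x>w\}$. These definitions are compatible by locality, and the sets $\{x>w\}$ have dense union. Given $x\in E^+$, take $e_n:=nx\wedge w$ and $A_n:=[nx-e_n]$.

In Situation 2, choose a maximal disjoint family $(e_i)$ in $E^+\setminus\{0\}$, and put $v:=|u_{e_i}|$ on $A_i:=[e_i]$. For $x\in E^+$, only countably many of the elements $x\wedge e_i$ are nonzero, and $[x]$ lies in the supremum of the corresponding sets $A_i$.

In Situation 3, write $G=\{e_\alpha:\alpha<\omega_1\}$, and put $v:=|u_{e_\alpha}|$ on
\[
A_\alpha:=[e_\alpha]\setminus\bigvee_{\beta<\alpha}[e_\beta]\in\mathcal S .
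\]
For each $x$ there is $\gamma<\omega_1$ with $[x]\subset\bigvee_{\alpha<\gamma}[e_\alpha]=\bigvee_{\alpha<\gamma}A_\alpha$.
\end{proof}

\section{Proofs III}

This section contains the two constructions. Let $Q$ be an extremally disconnected compact space, and let $r\in C(Q)$ be constant on no nonempty open set. Every nonzero polynomial in $r$ has support $Q$. So $\CQ$ contains the field $\R(r)$ of rational functions of $r$. The next lemma is the usual local Hamel basis argument, carried out over this field.

\begin{lemma}\label{hamel}
Each $\R$-linear map $\lambda:\R(r)\to\R(r)$ extends to an $\R$-linear map $\widehat\lambda:\CQ\to\CQ$ with $[\widehat\lambda f]\subset[f]$ for all $f$. The extensions can be chosen so that $\widehat{\lambda\mu}=\widehat\lambda\,\widehat\mu$, and so that multiplication by any $k\in\R(r)$ extends to multiplication by $k$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose a maximal family $(b_i)$ in $\CQ$, containing $\one$, with the following property: if a finite sum $\sum k_ib_i$ with $k_i\in\R(r)$ vanishes on a clopen set, then so does each of its terms.

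Given $f\in\CQ$, the clopen sets on which $f$ equals such a sum have dense union. Otherwise some nonempty clopen set $A$ would miss all of them, and $\one_Af$ could be added to the family. On a clopen set where $f=\sum k_ib_i$, put $\widehat\lambda f:=\sum\lambda(k_i)b_i$.

If two such sums agree on a clopen set, then for each $i$ either their coefficients are equal or $b_i$ vanishes on that set. So $\widehat\lambda$ is well defined, and the stated properties follow directly from the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $L$ be the lattice of classes of measurable functions on $[1,2]$, viewed as a space $\CQ$, and let $r(t):=t$. Put $a:=r$ and $b:=r+4$, so that
\[
1\le a\le2,\qquad b\ge5 .
\]
Apply Lemma~\ref{hamel} to the automorphism of $\R(r)$ which fixes $\R$ and sends $a$ to $b$. We obtain a linear bijection $\tau:L\to L$ which preserves supports and satisfies
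\begin{equation}\label{twine}
\tau(af)=b\,\tau(f)\qquad(f\in L).
\end{equation}

Take sets $I$ and $J$ of cardinalities $\aleph_1$ and $\aleph_2$, and subsets $S_j\subset I$ ($j\in J$) such that $S_j\setminus S_k$ is uncountable whenever $j\ne k$. For instance, let $I=\omega_1\times\omega_1\times\{0,1\}$, and let the $S_j$ be the products of $\omega_1$ with the graphs of $\aleph_2$ distinct functions $\omega_1\to\{0,1\}$.

For $c\in\{a,b\}$, put $c_{ij}:=c$ if $i\in S_j$ and $c_{ij}:=1$ otherwise. Let $E_c$ be the set of matrices $f=(f_{ij})\in L^{I\times J}$ such that
\begin{itemize}
\item[(i)] $f$ vanishes outside a union of countably many rows and columns;
\item[(ii)] for each $i$, the map $j\mapsto f_{ij}$ is constant outside a countable set;
\item[(iii)] for each $j$, the map $i\mapsto f_{ij}/c_{ij}$ is constant outside a countable set.
\end{itemize}
This is an order dense vector sublattice of $L^{I\times J}$. It is closed under those countable suprema which exist in $L^{I\times J}$, so it is Dedekind $\sigma$-complete. By \eqref{twine}, $Tf:=(\tau f_{ij})$ defines a linear biseparating map of $E_a$ onto $E_b$.

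Let $G_c$ consist of the matrices equal to $1$ on one row and to $0$ elsewhere, together with those equal to $(c_{ij})$ on one column and to $0$ elsewhere. It is a subset of $E_c$ of cardinality $\aleph_2$. By (i), each element of $E_c$ lies in the band generated by countably many members of $G_c$.

To distinguish $E_a$ from $E_b$, consider the following property of a vector lattice $E$, which is invariant under isomorphisms.
\begin{itemize}
\item[(P)] There is $G\subset E^+$ such that each element of $E$ lies in the band generated by countably many members of $G$, and $g\wedge3g'\le2g'$ for all $g,g'\in G$.
\end{itemize}
The last condition says that $g\le2g'$ on the support of $g'$. Since $1\le a\le2$, the set $G_a$ shows that $E_a$ has (P).

Suppose that $G$ witnesses (P) for $E_b$. Then $w:=\sup G$ exists in $L^{I\times J}$, and $g\le w\le2g$ on the support of each $g\in G$. Given a row or a column, choose countably many members of $G$ whose supports cover it. Their supremum $h$ belongs to $E_b$, has full support on that row or column, and satisfies $h\le w\le2h$ there. By (ii) and (iii), there are therefore strictly positive $p_i,q_j\in L$ such that
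\begin{align}
p_i\le w_{ij}\le2p_i&\quad\text{for each $i$ and all but countably many $j$,}\label{row}\\
b_{ij}q_j\le w_{ij}\le2b_{ij}q_j&\quad\text{for each $j$ and all but countably many $i$.}\label{col}
\end{align}
At most $\aleph_1$ indices $j$ are exceptional in \eqref{row} for some $i$. Choose two distinct indices $j,k$ which are not. For all but countably many $i$,
\[
b_{ij}q_j\le w_{ij}\le2p_i\le2w_{ik}\le4b_{ik}q_k .
\]
Taking such an $i$ in $S_j\setminus S_k$, we get $bq_j\le4q_k$. By symmetry, $bq_k\le4q_j$. Hence $b^2\le16$, which contradicts $b\ge5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nec}]
Let $Q$ be the subset in the statement. Then $E$ is the direct sum of the band $C(Q)$ and its complement, so it is enough to treat $C(Q)$.

Since $Q$ is separable, each open subset contains a dense cozero set, and so $Q$ is extremally disconnected. By Baire's theorem, some $r\in C(Q)$ is injective on a countable dense set. As $Q$ has no isolated points, $r$ is constant on no nonempty open set. Lemma~\ref{hamel} gives a linear projection $P$ on $\CQ$ which does not increase supports, with $P\one=\one$ and $Pr=0$.

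The map $Tf:=(Pf,Pf-f)$ is a separating linear bijection from $C(Q)$ onto
\[
F:=\{(g,h)\in\CQ^2:\ Pg=g,\ Ph=0,\ g-h\in C(Q)\}.
\]
The range and the kernel of $P$ are sublattices, because $P$ commutes with multiplication by characteristic functions. Also $\big||g|-|h|\big|\le|g-h|$. Hence $F$ is a vector sublattice of $\CQ^2$. Finally, $T\one=(\one,0)$ and $Tr=(0,-r)$ are disjoint, while $\one$ and $r$ are not.
\end{proof}

\section{Proofs IV}

In this section $X$, $E$, $F$ and $T$ are as in Theorem~\ref{range}. Conditions (a) and (b) are not assumed until the proof of that theorem. We study the nonlinear map
\[
m:E\to E,\qquad mf:=T^{-1}|Tf| .
\]

Let $\Phi$ be the family of maps $\phi=\pi\circ T$, where $\pi$ is the quotient map of $F$ by a prime ideal. These quotients are totally ordered, and the prime ideals have zero intersection \cite[Section 33]{LZ}. So the maps in $\Phi$ are additive and separate the points of $E$. Moreover $\phi(mf)=|\phi f|$, and $f\perp g$ implies $\phi f=0$ or $\phi g=0$.

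A point $x\in X$ is a {\em support point} of $\phi$ if every neighborhood of $x$ contains the cozero set of some $g\in E$ with $\phi g\ne0$. In that case $\phi f$ depends only on the germ of $f$ at $x$, and we may apply $\phi$ to any continuous function defined near $x$. We say that $\phi$ {\em lies over} an open set $U$ if it has a support point in $U$. If $\phi$ does not lie over $U$, a partition of unity shows that $\phi f=0$ for every $f$ with compact support in $U$.

The following lemma is the main step. It is close to condition $(\beta)$ for $T^{-1}$, which is proved in \cite[Theorem 3.2]{AK3} when $E$ has sufficiently many components. Here there may be no nontrivial components, and we use a function which blows up at the boundary of an open set instead.

\begin{lemma}\label{inj}
Let $U\subset X$ be open and $e\in E$. If $\phi e=0$ for every $\phi$ over $U$, then $e=0$ on $U$.
\end{lemma}

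\begin{proof}
Suppose that $e(x_0)\ne0$ for some $x_0\in U$. Changing the sign of $e$ and shrinking $U$, we may assume that $e>0$ on $U$. Take $z\ge0$ with compact support in $U$ and $z(x_0)>0$. Choose a rational $t$ with $|(mz)(x_0)-te(x_0)|<z(x_0)$, and put
\[
p:=z+mz-te,\qquad q:=z-mz+te,\qquad \Omega:=\{p>0\}\cap\{q>0\}.
\]
Then $x_0\in\Omega$. Since $p+q=2z$, the set $\overline\Omega$ is a compact subset of $U$. For $\phi$ over $U$,
\begin{equation}\label{signs}
\phi p=\phi z+|\phi z|\ge0,\qquad \phi q=\phi z-|\phi z|\le0 .
\end{equation}

Define $\psi(\xi):=2^k\dist(\xi,4^{-k-1}\Z)$ for $2^{-k-1}\le\xi\le2^{-k}$, $k=0,1,\dots$, and $\psi:=0$ outside $(0,1)$. This function is continuous on $\R$. For $\xi>0$ put
\[
\Psi(\xi):=\int_\xi^\infty|\psi'| .
\]
On $(0,\infty)$ both functions are locally piecewise affine, with rational coefficients and corners. Also $\Psi\ge0$ and $\Psi(2^{-k})=k/2$, so $\Psi(\xi)\to\infty$ as $\xi\to0$.

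Choose $f_1,f_2\in C_c(X)$ equal to $e\psi(p/e)$ and $e\psi(q/e)$, respectively, on $\overline\Omega$. On $\Omega$ define
\[
h:=e\Psi(p/e)+e\Psi(q/e)+mf_1-mf_2 .
\]

\claim{1}{If $\phi$ has a support point $x\in\Omega$, then $\phi h=0$.}

Choose a rational $\xi_0>0$ such that, near $x$, the values of $p/e$ lie in an interval around $\xi_0$ in which $\psi$ has no corner except possibly $\xi_0$. Let $a$ and $a'$ be the right and left slopes of $\psi$ at $\xi_0$, and put $d:=p-\xi_0e$. Near $x$,
\[
f_1=\psi(\xi_0)e+ad^+-a'd^-,\qquad e\Psi(p/e)=\Psi(\xi_0)e-|a|d^++|a'|d^- .
\]
We have $\phi e=0$ and $\phi d^+-\phi d^-=\phi p$, and one of $\phi d^+$, $\phi d^-$ is zero. So for some $c\in\{a,a'\}$,
\[
\phi f_1=c\,\phi p,\qquad \phi\big(e\Psi(p/e)\big)=-|c|\,\phi p .
\]
By \eqref{signs}, $\phi(e\Psi(p/e))=-|\phi f_1|$. The same computation with $q$ gives $\phi(e\Psi(q/e))=|\phi f_2|$. Since $\phi(mf_i)=|\phi f_i|$, the claim follows.

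\medskip

The functions $mf_1$ and $mf_2$ are bounded on $\overline\Omega$, and $e$ is bounded and bounded away from zero there. Hence $h$ tends to $+\infty$ at every boundary point of $\Omega$. Fix an integer $N>h(x_0)/e(x_0)$, and let $v:=(Ne-h)^+$ on $\Omega$ and $v:=0$ elsewhere. Then $v$ is continuous, has compact support in $\Omega$, and $v(x_0)>0$.

If $\phi$ does not lie over $\Omega$, then $\phi v=0$. If it does, then $\phi(Ne-h)=0$ by Claim 1. So $\phi$ takes the same value on the positive and negative parts of this germ, and one of those values is zero. Again $\phi v=0$. Therefore $Tv=0$, which contradicts the injectivity of $T$.
\end{proof}

\begin{corollary}\label{mloc}
Let $U\subset X$ be open. If $f=g$ on $U$, then $mf=mg$ on $U$. If $\phi f\ge0$ for all $\phi$ over $U$, then $mf=f$ on $U$. If $\phi f\le0$ for all such $\phi$, then $mf=-f$ on $U$.
\end{corollary}

\begin{proof}
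Apply Lemma~\ref{inj} to $mf-mg$, $mf-f$ and $mf+f$, respectively.
\end{proof}

\begin{lemma}\label{basic}
Suppose that $Te\ge0\ge Tf$ and that $V:=\{e>0\}\cap\{f>0\}$ is nonempty. Then $V$ contains a nonempty compact open basically disconnected set. If $T$ is linear, then $V$ has no isolated points.
\end{lemma}

\begin{proof}
We have $\phi e\ge0\ge\phi f$ for all $\phi\in\Phi$.

\claim{1}{Let $O\subset V$ be open, let $h\in E$ vanish on $V\setminus O$, and let $c>0$ be rational. If $\phi h\le-c\,\phi e$ for all $\phi$ over $O$, then $\overline O\cap V$ is open.}

Put $g:=ce+h$. By Corollary~\ref{mloc}, $mg=-g$ on $O$ and $mg=g$ on $V\setminus\overline O$. So $g$ vanishes at any point of $V$ which lies in the closures of both sets. Such a point would be outside $O$, and there $g=ce>0$. Hence there is no such point.

\claim{2}{Each point of $V$ has a base of compact open neighborhoods.}

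Let $x_0\in V$, and take $z\ge0$ with compact support in $V$ and $z(x_0)>0$. For a large integer $N$ and a suitable rational $t\ge1$, the function
\[
w:=Nf-mz-te
\]
satisfies $0<w(x_0)<z(x_0)$. For every $\phi$ we have $\phi w\le-|\phi z|-\phi e$. So both $\phi w$ and $\phi(w-z)$ are at most $-\phi e$.

Claim 1 now applies to $w^+$ with $O:=V\cap\{w>0\}$, and to $(w-z)^+$ with $O':=V\cap\{w>z\}$. Thus $V\cap(\overline O\setminus\overline{O'})$ is clopen in $V$. It contains $x_0$, and it lies in the support of $z$, because $O$ and $O'$ coincide outside that support. This proves the claim.

\medskip

Let $A\subset V$ be nonempty, compact and open, and let $O$ be a cozero subset of $A$. By Claim 2, $O$ is the union of a disjoint sequence of compact open sets $A_n$. Choose a rational $c>0$ with $c<f/e$ on $A$. Divide each $A_n$ into finitely many clopen pieces, on each of which $|f-te|\le1/n$ for some rational $t\ge c$. Let $h:=f-te$ on each piece, and $h:=0$ outside $O$. Then $h\in C_c(X)$, and $\phi h\le-c\,\phi e$ for all $\phi$ over $O$. By Claim 1, $\overline O$ is open. So $A$ is basically disconnected.

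Finally, suppose that $T$ is linear and that $x\in V$ is isolated. Then $f(x)=te(x)$ with $t>0$. For $\phi$ over $\{x\}$ we get $0\ge\phi f=t\,\phi e\ge0$, so $\phi e=0$. This contradicts Lemma~\ref{inj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Fix $x\in X$, and consider the numbers $(T^{-1}y)(x)$ with $y\in F^+$. They are not all zero. By Lemma~\ref{basic} and either (a) or (b), no two of them have opposite signs. Let $s(x)$ be the common sign of the nonzero ones. The function $s$ is locally constant, and
\[
R:F\to C(X),\qquad Ry:=s\,T^{-1}y,
\]
is additive, injective and positive. A positive additive map into $C(X)$ is linear, so $T$ is linear.

\claim{1}{If $y_1\wedge y_2=0$, then $Ry_1\wedge Ry_2=0$.}

Put $f_i:=T^{-1}y_i$. If the claim fails, there is a nonempty open set $V$ with compact closure such that $f_1f_2>0$ on $\overline V$. Let $r:=f_1/f_2$ there.

The function $r$ is constant on no nonempty open set $U\subset V$. Indeed, for $\phi$ over such a set, $\phi f_1$ would be a nonzero multiple of $\phi f_2$. One of them is zero, so both would be, against Lemma~\ref{inj}.

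So we can choose $x_n\in V$ such that the numbers $t_n:=r(x_n)>0$ form a strictly monotone sequence. Using small disjoint intervals around the $t_n$, choose a continuous $\psi:\R\to\R$ with $\psi(t)=n(t-t_n)$ near each $t_n$. Take $g\in C_c(X)$ equal to $f_2\psi(r)$ on $\overline V$.

Near $x_n$ we have $g=nf_1-nt_nf_2$. Since $|y_1-t_ny_2|=y_1+t_ny_2$, Corollary~\ref{mloc} gives $mg=nf_1+nt_nf_2$ near $x_n$. Hence $|(mg)(x_n)|=2n|f_1(x_n)|\to\infty$. This is impossible, because $mg$ is bounded on $\overline V$.

\medskip

By Claim 1, $R$ is a lattice homomorphism. For $f\in E^+$ we get $s\,mf=R|Tf|=|sf|=f$, so $sf=mf\in E$. Thus $sE=E$, and $R$ is an isomorphism of $F$ onto $E$. Its inverse is $f\mapsto T(sf)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cstar}]
We identify $C^*(X)$ with $C(\beta X)$ and check condition (b). Let $A\subset\beta X$ be nonempty, clopen and basically disconnected. Then $A$ is totally disconnected and has no nontrivial convergent sequences \cite[14N]{GJ}. The same is true of $A\cap X$, which is a nonempty clopen subset of $X$. Under each of the three hypotheses it follows that $A\cap X$ has an isolated point, and this point is isolated in $A$.
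\end{proof}

\end{document}
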